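\documentclass[10pt,reqno]{amsart}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linktocpage=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ithm}{Theorem}
\newtheorem{icor}[ithm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\BC}{\mathcal{BC}}
\newcommand{\Sht}{\mathrm{Sht}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\HN}{\mathrm{HN}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\BdR}{B^+_{\mathrm{dR}}}
\newcommand{\Gsc}{G^{\mathrm{sc}}}
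\newcommand{\Gad}{G^{\mathrm{ad}}}
\newcommand{\Gab}{G^{\mathrm{ab}}}
\newcommand{\Gder}{G^{\mathrm{der}}}
\newcommand{\und}{\underline}
\DeclareMathOperator{\Spd}{Spd}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\slp}{sl}

\title[Connected components of local Shimura varieties]{The Rapoport--Viehmann conjecture on connected components of local Shimura varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14G45, 11G18}

\begin{document}

\begin{abstract}
We complete the proof of the Rapoport--Viehmann conjecture on the geometric connected components of local Shimura varieties, for all reductive groups over $\Qp$ and also for non-minuscule cocharacters. The case left open by Gleason, Lim and Xu is that of groups with an anisotropic factor. We settle it by showing that a period domain attached to a division algebra $D$ has monodromy $\SL_1(D)$ in every neighborhood of a suitable boundary point. We also prove that the Hodge--Newton irreducibility hypothesis is necessary, for every group.
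\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Local Shimura varieties were predicted by Rapoport and Viehmann \cite{RV}, and constructed by Scholze and Weinstein \cite{SW} as special cases of the moduli spaces of $p$-adic shtukas. The first invariant of such a tower is its set of geometric connected components. Rapoport and Viehmann conjectured that, for a Hodge--Newton irreducible datum, this set is governed by the abelianization of the group, as it is for a global Shimura variety \cite[Conjecture 4.30]{RV}.

De Jong \cite{dJ} and Strauch \cite{Str} computed the components of the Lubin--Tate tower, Boutot and Zink \cite{BZ} those of the Drinfeld tower, and Chen \cite{Che} those of unramified Rapoport--Zink towers of EL and PEL type. Gleason \cite{Gle} proved the conjecture for unramified groups. The strongest result so far is due to Gleason, Lim and Xu \cite{GLX}. Building on the connectedness of $p$-adic period domains \cite{GL}, they prove the conjecture whenever the adjoint group has no anisotropic factor. Their method shows for every group that the monodromy is open, but it needs isotropy to pass from an open subgroup to the whole group. For the norm one group $\SL_1(D)$ of a division algebra, which is profinite, openness is far from enough.

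In outline, we do three things.
\begin{enumerate}
\item We compute the monodromy of the period domains attached to division algebras, by a local argument at the boundary.
\item We deduce the Rapoport--Viehmann conjecture for all groups.
\item We prove the converse of the conjecture for all groups.
\end{enumerate}

To state the results, let $G$ be a connected reductive group over $\Qp$, let $\mu$ be a conjugacy class of geometric cocharacters, not necessarily minuscule, and let $b\in B(G,\mu)$. Write $\mu^\diamond$ for the Galois average of $\mu$ and $\nu_b$ for the dominant Newton point. The pair $(b,\mu)$ is \emph{HN-irreducible} if every simple coroot has positive coefficient in $\mu^\diamond-\nu_b$. Fix a complete algebraically closed extension $C$ of $\overline{\mathbb{Q}}_p$, and let $\Sht_G$ be the base change to $\Spd C$ of the moduli space of shtukas at infinite level attached to $(G,b,\mu)$. It carries an action of $G(\Qp)$. Let $\Gsc$ be the simply connected cover of $\Gder$, and put $G^\circ=G(\Qp)/\mathrm{Im}(\Gsc(\Qp))$.

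\begin{ithm}\label{main}
For every $(G,b,\mu)$ as above, the following are equivalent.
\begin{enumerate}
\item The pair $(b,\mu)$ is HN-irreducible.
\item The action of $G(\Qp)$ on $\pi_0(\Sht_G)$ makes this set a $G^\circ$-torsor.
\end{enumerate}
\end{ithm}

In \cite[Theorem 1.14]{GLX}, the implication $(1)\Rightarrow(2)$ is proved when $\Gad$ has no anisotropic factor, and we use that result for the isotropic factors. The implication $(2)\Rightarrow(1)$ is proved there for quasi-split $G$. The equivalence for arbitrary $G$ is left open in \cite[Remark 1.16]{GLX}. For minuscule $\mu$, the first part of the following corollary is the conjecture in its original form.

\begin{icor}\label{cor}
Suppose that $(b,\mu)$ is HN-irreducible.
\begin{enumerate}
\item If $\Gder$ is simply connected, then for every compact open $K\subseteq G(\Qp)$ the determinant induces a bijection from $\pi_0(\Sht_G/K)$ to the discrete set $\Sht_{\Gab}/\det(K)$.
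\item In the Schubert variety of modifications of the trivial $G$-bundle bounded by $\mu$, the Newton stratum of $b$ is geometrically connected.
\end{enumerate}
\end{icor}

The main new input concerns $G=\Res_{F/\Qp}D^\times$, where $D$ is a central division algebra of degree $n\geq 2$ over a finite extension $F$ of $\Qp$. Let $\Gr^{b}\subseteq \Gr_{\leq\mu}$ be the period domain inside the Schubert variety. A fiber $\Sht_G^0$ of the determinant map is an $\SL_1(D)$-torsor over $\Gr^b$. We must show that this torsor is connected, and we prove a stronger, local statement.

\begin{ithm}\label{local}
Let $G=\Res_{F/\Qp}D^\times$, let $\mu$ be non-central, and let $b\in B(G,\mu)$. After enlarging $C$, there is a $C$-point $z$ of $\Gr_{\leq\mu}\setminus\Gr^b$ with the following property. For every open neighborhood $\Omega$ of $z$ and every open normal subgroup $H'\subseteq\SL_1(D)$, there are an affinoid perfectoid space $Z$ and a map $Z\to\Omega\cap\Gr^b$ along which the pullback of $\Sht_G^0/H'$ is connected.
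\end{ithm}

We explain the approach. Write $D^\times=\Aut(E_0)$, with $E_0$ a stable vector bundle of rank $n$ on the Fargues--Fontaine curve of $F$. The period domain consists of those modifications of a fixed bundle $E'$ that are isomorphic to $E_0$. When $E'$ is semistable but not stable, connectedness of $\Sht_G^0$ follows from \cite{GLX} by the duality of towers. Duality is of no use if $E'$ is unstable, or if $E'$ is stable, as in the example $\cO(\frac13)\subset\cO(\frac23)$. Our argument covers all cases and has three steps.

First, let $E_1$ and $E_2$ be the stable bundles whose slopes are the Farey neighbors of the slope of $E_0$, and consider the space of exact sequences
\[0\to E_2\to E_0\to E_1\to 0.\]
The automorphism groups of the three terms act on it, and each of the three quotients is a connected punctured Banach--Colmez space. Three commuting transitive actions on a set are abelian, so $\SL_1(D)$ fixes every connected component. This computes the monodromy of the linear family formed by the non-split extensions of $E_1$ by $E_2$.

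Second, we find a point $z$ of the Schubert variety at which the modification is $E_1\oplus E_2$, and a disc through $z$ that is transversal to the Newton stratum of $z$.

Third, we shrink the disc by a scalar $c\in O_F$ and compensate with the automorphism $(c,1)$ of $E_1\oplus E_2$. As $c$ tends to $0$, the family of bundles specializes to the linear family. Finite \'etale covers do not change under this specialization, so the small discs inherit the monodromy found in the first step.

Several ingredients have precedents. Reading off monodromy near a degenerate point goes back to Igusa \cite{Igu}; see also Lau's work on universal deformations \cite{Lau}. Minimal unstable strata are used by Chen, Fargues and Shen \cite{CFS}. Our rescaling is the contracting action on the charts of Fargues and Scholze \cite[\S V.3]{FS}, and we take from \cite{GL} the idea of building modifications along the Harder--Narasimhan filtration of $E'$. Farey triples of stable bundles are classical on elliptic curves, see for instance \cite{BS}, and they appear on the Fargues--Fontaine curve in \cite{DJL}.

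The sections are arranged as follows.
\begin{enumerate}[I)]
\item The first section fixes conventions and states the results that we quote.
\item The second section computes the monodromy attached to a Farey triple.
\item The third section constructs the boundary point and the transversal direction.
\item The fourth section carries out the specialization and proves Theorem \ref{local}.
\item The fifth section proves Theorem \ref{main} and Corollary \ref{cor}.
\end{enumerate}

\section{Recollections}

All v-sheaves are small and live over $\Spd C$, and products are taken over $\Spd C$. A v-sheaf is connected if its underlying topological space is connected, and in particular non-empty. We fix a finite extension $F$ of $\Qp$ with uniformizer $\pi$.

\subsection{Torsors and connected components}
Let $H$ be a locally profinite group and $\widetilde Z\to Z$ a torsor under $\und H$. Then $H$ acts continuously on $|\widetilde Z|$ with quotient space $|Z|$, see \cite[Lemma 10.13, Proposition 12.9]{Sch}. If $H$ is finite and $Z$ is connected, then $\widetilde Z$ has finitely many connected components. They are open, each surjects onto $Z$, and $H$ permutes them transitively.

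\begin{lem}\label{profinite}
Suppose that $H$ is profinite and that $\widetilde Z/H'$ is connected for all $H'$ in a basis of open normal subgroups. Then $\widetilde Z$ is connected.
\end{lem}
\begin{proof}
Let $f:|\widetilde Z|\to\{0,1\}$ be continuous, and put $f_z(h)=f(zh)$. Since $H$ is compact, the assignment $z\mapsto f_z$ is locally constant, and each $f_z$ is invariant under an open subgroup. Choose $H'$ in the basis so that some $f_z$ is $H'$-invariant. The set of all $z$ with this property is open, closed and $H$-stable. It is everything because $Z$ is connected. So $f$ descends to $|\widetilde Z/H'|$ and is constant.
\end{proof}

\begin{lem}\label{basechange}
Let $C'/C$ be a complete algebraically closed extension. Then $Z$ is connected if and only if $Z_{C'}$ is. A product of two connected v-sheaves is connected.
\end{lem}
\begin{proof}
For $\ell\neq p$ we have $H^0(Z,\mathbb{F}_\ell)=H^0(Z_{C'},\mathbb{F}_\ell)$ by \cite[Theorem 19.5(iii)]{Sch}, which gives the first claim. For the second, let $f$ be a locally constant function on $|Z_1\times Z_2|$. Every point has a generization of rank one, so it suffices to compare the values of $f$ at two points $(z_1,z_2)$ and $(z_1',z_2')$ defined over a common field $C'$. The function is constant on $Z_{1,C'}\times\{z_2\}$ and on $\{z_1'\}\times Z_{2,C'}$, and both contain $(z_1',z_2)$.
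\end{proof}

We may therefore enlarge $C$ whenever we want to prove that a space is connected. The next lemma is the form of specialization that we need.

\begin{lem}\label{special}
Let $Z$ be an affinoid perfectoid space.
\begin{enumerate}
\item An open subset of $Z\times\und{O_F}$ that contains $Z\times\{0\}$ contains $Z\times\und{\pi^kO_F}$ for some $k$.
\item Let $T$ be finite \'etale over $Z\times\und{\pi^kO_F}$, and let $T_c$ be its restriction to $Z\times\{c\}=Z$. Then $T_c\cong T_0$ for all $c$ close enough to $0$.
\end{enumerate}
\end{lem}
\begin{proof}
The first claim holds because $|Z\times\und{O_F}|=|Z|\times O_F$ and $|Z|$ is quasicompact. For the second, $Z\times\{0\}$ is the limit of the affinoid perfectoid spaces $Z\times\und{\pi^jO_F}$. The cover $T$ and the pullback of $T_0$ along the projection to $Z$ agree over the limit. By \cite[Proposition 6.4]{Sch} they are isomorphic at a finite stage.
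\end{proof}

\subsection{Vector bundles and modifications}
Let $X_S$ be the Fargues--Fontaine curve attached to $F$ and to a perfectoid space $S$ over $\Spd C$, and let $X$ be the curve for $S=\Spd C$. We write $\slp(\cF)$ for the slope of a bundle on $X$, and $\HN_\cF$ for its Harder--Narasimhan polygon, viewed as a concave function on $[0,\mathrm{rk}\,\cF]$. We use the following facts from \cite{FF} and \cite[Proposition II.2.5, Theorem II.2.19]{FS}.

\begin{enumerate}[a)]
\item Every bundle on $X$ is a direct sum of stable bundles $\cO(s)$, $s\in\mathbb{Q}$. Tensor products of semistable bundles are semistable. We have $H^0(\cO(s))=0$ for $s<0$ and $H^1(\cO(s))=0$ for $s\geq0$.
\item If $\cO(s)$ has rank $r$, then $\End(\cO(s))$ is a central division $F$-algebra of degree $r$, and all such algebras arise in this way. Its units act on $\det\cO(s)$ through the reduced norm $\Nrd$.
\item The semistable locus of a bundle $\cE$ on $X_S$ is open in $S$. If all geometric fibers of $\cE$ are isomorphic to $\cO(s)$, then $\Isom(\cO(s),\cE)$ is an $\Aut(\cO(s))$-torsor over $S$.
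\item The ring $H^0(X_S,\cO)$ consists of the continuous maps $|S|\to F$, and $H^1(X_S,\cO)$ vanishes pro-\'etale locally on $S$.
\item For $r\geq1$, the sheaf $\BC(\cO(\frac1r))$ of global sections of $\cO(\frac1r)$ is a perfectoid open unit disc over $C^\flat$. If $L$ has negative slopes, then $H^0(X_S,L)=0$, and $S\mapsto H^1(X_S,L)$ is a separated locally spatial diamond $\BC(L[1])$.
\end{enumerate}

Each embedding $\tau:F\to C$ defines a closed point $x_\tau\in X$ of degree one. We call these points the \emph{legs}. A hat denotes completion at a given leg, and $\xi$ denotes a uniformizer of the completed local ring $\BdR(C)$.

A \emph{type} of rank $r$ is a family $\lambda=(\lambda_\tau)_\tau$ of non-increasing $r$-tuples of integers. Its polygon is the concave piecewise linear function $P_\lambda$ on $[0,r]$ with
\[P_\lambda(j)=\sum_\tau(\lambda_{\tau,1}+\dots+\lambda_{\tau,j}).\]
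A \emph{modification} $\cF\dashrightarrow\cF'$ is an isomorphism away from the legs, meromorphic along them. It has type $\lambda$ if, at each $x_\tau$, there is a basis $(e_i)$ of $\widehat\cF$ such that $(\xi^{-\lambda_{\tau,i}}e_i)$ is a basis of $\widehat\cF'$. Given automorphisms $g$ of $\widehat\cF[1/\xi]$ at some of the legs, we can \emph{reglue} $\cF$ along $g$, that is, replace each lattice $\widehat\cF$ by $g\widehat\cF$. This works in families by Beauville--Laszlo gluing \cite[Lecture 19]{SW}.

We quote two existence theorems. The first describes the non-empty Newton strata of a Schubert cell, for a basic element of $\Res_{F/\Qp}\GL_r$.

\begin{thm}[{\cite[Proposition 5.2]{CFS}, \cite[Corollary 5.4]{Vie}}]\label{nonempty}
Let $\cF$ and $\cF'$ be bundles of rank $r$ on $X$, with $\cF$ semistable. A modification $\cF\dashrightarrow\cF'$ of type $\lambda$ exists over some extension of $C$ if and only if
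\[\HN_{\cF'}(t)\leq t\slp(\cF)+P_\lambda(t)\]
for all $t\in[0,r]$, with equality at $t=r$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.1.2]{BFH}}]\label{extensions}
Let $\cF_1$ and $\cF_2$ be semistable bundles on $X$ with $\slp(\cF_1)<\slp(\cF_2)$. If $\cF$ has the rank and degree of $\cF_1\oplus\cF_2$ and $\HN_\cF\leq\HN_{\cF_1\oplus\cF_2}$, then there is an exact sequence $0\to\cF_1\to\cF\to\cF_2\to0$.
\end{thm}

\subsection{Moduli spaces of $p$-adic shtukas}
Let $(G,b,\mu)$ be as in the introduction, and let $\cE_b$ be the $G$-bundle attached to $b$ on the curve of $\Qp$. We normalize signs so that $\cE_p=\cO(-1)$ for $G=\mathbb{G}_m$. The Schubert variety $\Gr_{\leq\mu}$ parametrizes modifications $\cE\dashrightarrow\cE_b$ at the point given by $C$, such that at each geometric point the lattice of $\cE_b$ has position $\xi^{\mu'}$ relative to that of $\cE$, for some dominant $\mu'\leq\mu$. The period domain $\Gr^b$ is the open locus where $\cE$ is geometrically trivial. The space $\Sht_G\to\Gr^b$ is the $G(\Qp)$-torsor of trivializations of $\cE$ \cite[Lecture 23]{SW}.

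\begin{thm}[{\cite[Theorem 1.1]{GL}}]\label{GLthm}
For $b\in B(G,\mu)$, the period domain $\Gr^b$ is connected.
\end{thm}

\begin{thm}[{\cite[Theorem 1.14(b)]{GLX}}]\label{GLXthm}
If $\Gad$ has no anisotropic factor, $(b,\mu)$ is HN-irreducible and $C=\mathbb{C}_p$, then $\pi_0(\Sht_G)$ is a $G^\circ$-torsor.
\end{thm}

Suppose that $\Gder=\Gsc$. The space $\Sht_{\Gab}$ is a $\Gab(\Qp)$-torsor over $\Spd C$, hence trivial. The map $G(\Qp)\to\Gab(\Qp)$ is open, and it is surjective by Kneser's theorem \cite[Theorem 6.4]{PR}. So the fibers of $\det:\Sht_G\to\Sht_{\Gab}$ are $\Gsc(\Qp)$-torsors over $\Gr^b$, permuted transitively by $G(\Qp)$. We write $\Sht_G^0$ for one of them.

\section{Farey triples}

\subsection{Definitions and first properties}
Fix coprime integers $n\geq2$ and $d$. Let $(n_1,d_1)$ be the unique pair of integers with $0<n_1<n$ and $nd_1-n_1d=1$, and put $(n_2,d_2)=(n-n_1,d-d_1)$. Then $n_2d_1-n_1d_2=1$. Set
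\[s=d/n,\qquad s_i=d_i/n_i,\qquad E_0=\cO(s),\qquad E_i=\cO(s_i)\quad(i=1,2),\]
so that $s_2<s<s_1$. We call $(E_2,E_0,E_1)$ a \emph{Farey triple}. Let $D$, $D_1$ and $D_2$ be the endomorphism algebras of $E_0$, $E_1$ and $E_2$.

The \emph{class} of a bundle is its pair (rank, degree). The vectors $v=(n_1,d_1)$ and $w=(n_2,d_2)$ form a basis of $\Z^2$, and $E_0$ has class $v+w$. A class $av+a'w$ of positive rank has slope $\geq s_2$ if and only if $a\geq0$, slope $\leq s_1$ if and only if $a'\geq0$, and slope $>s$ if and only if $a>a'$.

\begin{lem}\label{farey}
The following hold, over $C$ and over any complete algebraically closed extension of $C$.
\begin{enumerate}
\item Every non-split extension $0\to E_2\to E\to E_1\to0$ has $E\cong E_0$.
\item Every non-zero map $E_2\to E_0$ is injective with cokernel isomorphic to $E_1$. Every non-zero map $E_0\to E_1$ is surjective with kernel isomorphic to $E_2$.
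\item If $\cF$ has class $(n,d)$ and is not semistable, then $\HN_{E_1\oplus E_2}\leq\HN_\cF$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The slopes of $E$ lie in $[s_2,s_1]$, so its stable summands have classes $av+a'w$ with $a,a'\geq0$. These add up to $v+w$, so $E\cong E_0$ or $E\cong E_1\oplus E_2$. In the second case the summand $E_1$ cannot map into the subbundle $E_2$. Hence it maps isomorphically to the quotient $E_1$, and the extension splits.

(2) The image of a non-zero map $E_2\to E_0$ and its saturation both have rank at most $n_2$ and slope in $[s_2,s]$. Their classes satisfy $a'\geq a\geq 0$, and the bound on the rank forces both to be $w$. So $E_2$ is a saturated subbundle, with quotient $Q$ of class $v$. A stable summand of $Q$ of minimal slope is a proper quotient of $E_0$, so its slope lies in $(s,s_1]$. Its class satisfies $a>a'\geq0$ and has rank at most $n_1$, so it is $v$. Thus $Q\cong E_1$. The second statement follows by applying the first to the Farey triple $(E_1^\vee,E_0^\vee,E_2^\vee)$.

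(3) Let $y=av+a'w$ be a break point of $\HN_\cF$ with abscissa in $(0,n)$. Then $a>a'$ and $0<an_1+a'n_2<n_1+n_2$, which forces $a\geq1$ and $a'\leq0$. The identity
\[v=\frac{1}{a-a'}\,y+\frac{-a'}{a-a'}\,(v+w)\]
shows that $v$ lies in the convex hull of $0$, $y$ and $v+w$. So $v$ lies on or below $\HN_\cF$, and the claim follows by concavity.
\end{proof}

For $m\geq1$ let $K_m=1+\mathfrak{m}_D^m$, where $\mathfrak{m}_D$ is the maximal ideal of the maximal order of $D$. This is a normal subgroup of $D^\times$. The groups $H_m=K_m\cap\SL_1(D)$ form a basis of open normal subgroups of $\SL_1(D)$.

\begin{defi}\label{Tm}
Let $\cE$ be a family of bundles over a v-sheaf $Z$, all of whose geometric fibers are isomorphic to $E_0$, and let $\delta:\det E_0\to\det\cE$ be an isomorphism. We write $T(\cE,\delta)$ for the $\SL_1(D)$-torsor over $Z$ of isomorphisms $E_0\to\cE$ with determinant $\delta$, and we put $T_m(\cE,\delta)=T(\cE,\delta)/H_m$.
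\end{defi}

The space $T_m(\cE,\delta)$ is a torsor under a finite group. If $Z$ is connected, two choices of $\delta$ differ by an element of $F^\times=\Nrd(D^\times)$, and translation by an element of $D^\times$ identifies the two covers of $Z$. In that case we simply write $T_m(\cE)$.

\subsection{A disc covering the space of extensions}\label{disc}
The bundle $L=E_1^\vee\otimes E_2$ is semistable of degree $-1$, hence stable of slope $-1/(n_1n_2)$. Extensions of $E_1$ by $E_2$ have no non-trivial automorphisms, so there is a universal extension over $\BC(L[1])$. Let $\cU$ be its restriction to the open subset
\[W=\BC(L[1])\setminus\{0\}.\]
By Lemma \ref{farey}(1), its geometric fibers are isomorphic to $E_0$. Its determinant is $\det E_1\otimes\det E_2\cong\det E_0$, so Definition \ref{Tm} applies to it.

Fix a leg $x$, an element $\phi\in\xi^{-1}\widehat L\setminus\widehat L$ at $x$, and a generator of the completion of $\cO(1)$ at $x$. Let $\DD=\BC(\cO(1))$, a perfectoid open unit disc. Through the chosen generator, a map from an affinoid perfectoid space $S$ to $\DD$ gives an element $u\in\BdR(S^\sharp)$. View $\phi$ as an endomorphism of $(\widehat E_1\oplus\widehat E_2)[1/\xi]$ that sends the first summand to the second and kills the second. Regluing $E_1\oplus E_2$ along $1+u\phi$ gives an extension of $E_1$ by $E_2$. Its class defines a map
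\[\partial:\DD\to\BC(L[1]).\]
Up to sign, $\partial(u)$ is the cohomology class of the polar part of $u\phi$.

\begin{lem}\label{cover}
The map $\partial$ is $F$-linear and surjective, and its kernel is $\und\Lambda$ for a finite-dimensional $F$-vector space $\Lambda$. The open subset $\DD^\circ=\partial^{-1}(W)$ is an increasing union of connected affinoid perfectoid open subsets. In particular, $\DD^\circ$ and $W$ are connected.
\end{lem}
\begin{proof}
Let $L'\supset L$ be the bundle obtained by adjoining $\phi$ at $x$. It has degree $0$. If it were not semistable, it would have a stable quotient of negative degree and of rank smaller than $n_1n_2$. This quotient would have slope smaller than $\slp(L)$ and would receive a non-zero map from $L$, which is impossible. So $L'$ is trivial.

Let $\cO(1)\to L'/L$ send the chosen generator to $\phi$, and let $\mathcal{K}=\cO(1)\times_{L'/L}L'$. We have exact sequences
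\[0\to\cO\to\mathcal{K}\to L'\to0,\qquad 0\to L\to\mathcal{K}\to\cO(1)\to0.\]
By the first, $\mathcal{K}$ is trivial. Put $\Lambda=H^0(X,\mathcal{K})$. The second then gives an exact sequence of sheaves $0\to\und\Lambda\to\DD\to\BC(L[1])\to0$, whose connecting map is $\pm\partial$.

Since $\BC(L[1])$ is separated, $\und\Lambda\to\DD$ is a closed immersion. Thus $\Lambda$ is a set of classical points that meets every closed subdisc in a compact set. Let $t$ be a coordinate on $\DD$, and choose $r_j\nearrow1$ and $\epsilon_j\searrow0$ in $|C^{\flat\times}|$ with $\epsilon_j<r_j$. The locus
\[\{\,|t|\leq r_j,\ |t-a|\geq\epsilon_j\text{ for all }a\in\Lambda\,\}\]
is a closed disc with finitely many open discs removed. It is therefore connected and affinoid perfectoid. These loci increase with $j$, and their union is $\DD\setminus\Lambda=\DD^\circ$.
\end{proof}

\subsection{Monodromy of the universal extension}

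\begin{pro}\label{three}
For every $m$, the cover $T_m(\cU)$ of $W$ is connected.
\end{pro}
\begin{proof}
Let $Y$ be the sheaf that sends $S$ to the set of pairs of maps $(f,g)$ forming an exact sequence
\[0\to E_2\xrightarrow{f}E_0\xrightarrow{g}E_1\to0\]
on $X_S$. The groups $D^\times$, $D_1^\times$ and $D_2^\times$ act on $Y$, and these actions commute. Taking the extension class identifies $Y$ with the $D^\times$-torsor $\Isom(E_0,\cU)$ over $W$.

By Lemma \ref{farey}(2), a map $f:E_2\to E_0$ on $X_S$ that is non-zero at every geometric point of $S$ is the inclusion of a subbundle, and the geometric fibers of its cokernel are isomorphic to $E_1$. The analogous statement holds for $g$. Hence
\[Y\xrightarrow{\ f\ }\BC(E_2^\vee\otimes E_0)\setminus\{0\},\qquad Y\xrightarrow{\ g\ }\BC(E_0^\vee\otimes E_1)\setminus\{0\}\]
are torsors under $D_1^\times$ and $D_2^\times$, respectively. The bundles $E_2^\vee\otimes E_0$ and $E_0^\vee\otimes E_1$ are semistable of degree one, so both targets are punctured perfectoid open discs. Together with Lemma \ref{cover}, this shows that the quotient of $Y$ by each of the three groups is connected.

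The determinant maps $Y/K_m$ to a discrete set, a torsor under $F^\times/\Nrd(K_m)$, and each fiber is a cover $T_m(\cU,\delta)$ of $W$. It follows that the connected components of $Y/K_m$ are open. Let $\Pi$ be the set of these components. Each of the three groups acts transitively on $\Pi$. Indeed, the preimage in $Y$ of the union of an orbit is open, closed and stable under that group, so it comes from an open and closed subset of the connected quotient.

Fix $y\in\Pi$ and $a\in D^\times$, and choose $a_1\in D_1^\times$ that moves $y$ to the same element as $a$ does. Both $a$ and $a_1$ commute with the transitive group $D_2^\times$, so they induce the same permutation of $\Pi$. This permutation commutes with $D^\times$, because $a_1$ does. Thus $D^\times$ acts on $\Pi$ through an abelian group.

The commutator subgroup of $D^\times$ is $\SL_1(D)$ \cite[\S1.4]{PR}. So $\SL_1(D)$ fixes every component of $T_m(\cU)$. It also permutes these components transitively, so there is only one.
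\end{proof}

\begin{pro}\label{compact}
For every $m$ there is a connected affinoid perfectoid open subset $Z\subseteq\DD^\circ$ such that $T_m(\partial^*\cU|_Z)$ is connected.
\end{pro}
\begin{proof}
Put $T=T_m(\cU)\times_W\DD^\circ$. It is a torsor under a finite group over the connected space $\DD^\circ$, so it has finitely many components, all open. It is also a $\Lambda$-torsor over $T_m(\cU)$. The group $\Lambda$ is divisible, so it acts trivially on the finite set $\pi_0(T)$. Every component of $T$ is therefore the preimage of an open and closed subset of $T_m(\cU)$. By Proposition \ref{three}, $T$ is connected.

Write $\DD^\circ=\bigcup_j Z_j$ as in Lemma \ref{cover}. The maps of finite sets $\pi_0(T|_{Z_j})\to\pi_0(T|_{Z_{j+1}})$ are surjective, hence bijective for large $j$. The unions of corresponding components then partition $T$ into open subsets. Since $T$ is connected, so is $T|_{Z_j}$ for large $j$.
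\end{proof}

\section{A transversal point on the boundary}\label{boundary}

We keep the Farey triple. Fix a bundle $E'$ of rank $n$ on $X$, and a type $\lambda$ of rank $n$ such that some $\lambda_\tau$ is non-constant. Let $\Gr$ be the Schubert variety of modifications $\cF\dashrightarrow E'$ whose type is at most $\lambda$ in the dominance order at each leg. Let $U\subseteq\Gr$ be the open locus where $\cF$ is geometrically isomorphic to $E_0$. \emph{We assume that $U$ is non-empty.} By Theorem \ref{nonempty}, the function
\[g(t)=ts+P_\lambda(t)-\HN_{E'}(t)\]
is then non-negative on $[0,n]$ and vanishes at both ends.

For an endomorphism $N$ of $(\widehat E_1\oplus\widehat E_2)[1/\xi]$, we write $N_{ij}$ for its block from the $j$-th summand to the $i$-th. Thus $N_{21}\in\widehat L[1/\xi]$.

\begin{pro}\label{transversal}
After enlarging $C$, there are a modification $\alpha:E_1\oplus E_2\dashrightarrow E'$ of type $\lambda$, a leg $x$, and an endomorphism $N$ of the lattice $\widehat E'$ at $x$, such that
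\[N^2=0\qquad\text{and}\qquad N_{21}\in\xi^{-1}\widehat L\setminus\widehat L.\]
Here we use $\alpha$ to identify $\widehat E'[1/\xi]$ with $(\widehat E_1\oplus\widehat E_2)[1/\xi]$.
\end{pro}

\begin{proof}
Any modification $\alpha$ defines a meromorphic map of bundles
\[\beta:(E')^\vee\otimes E'\dashrightarrow L,\qquad N\mapsto N_{21},\]
which is regular and surjective away from the legs. We first construct $\alpha$ such that $\beta$ has a pole. There are two cases.

\medskip
\emph{Case 1: $E'$ is semistable.} Let $\lambda^*$ be obtained from $\lambda$ by changing signs and reversing the order, and put $R(t)=t\slp(E')+P_{\lambda^*}(t)$. This function is concave, with $R(0)=0$ and $R(n)=d$. It is not linear, because some $\lambda_\tau$ is non-constant. So $R(n_1)-n_1s$ is a positive element of $\frac1n\Z$. Since $d_1-n_1s=\frac1n$, we get $R(n_1)\geq d_1$, and hence $\HN_{E_1\oplus E_2}\leq R$.

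Theorem \ref{nonempty} gives a modification $E'\dashrightarrow E_1\oplus E_2$ of type $\lambda^*$, and we let $\alpha$ be its inverse. The bundle $(E')^\vee\otimes E'$ is semistable of slope $0$, so it has no non-zero map to $L$. Therefore $\beta$ has a pole.

\medskip
\emph{Case 2: $E'$ is not semistable.} Among the break points of $\HN_{E'}$ in $(0,n)$, choose $k$ so that $g(k)/(k(n-k))$ is minimal. We claim that
\begin{equation}\label{triangle}
g(t)\geq\frac{t}{k}\,g(k)\ \text{ on }[0,k],\qquad g(t)\geq\frac{n-t}{n-k}\,g(k)\ \text{ on }[k,n].
\end{equation}
If $t$ is a break point or an endpoint, then $g(t)\geq g(k)\,t(n-t)/(k(n-k))$, which implies \eqref{triangle} at $t$. Between two consecutive such points $g$ is concave, and the claim follows. Moreover $g(k)\equiv ks \bmod \Z$ and $ks\notin\Z$, so $g(k)>0$.

Write $E'=A\oplus B$, where $A$ is the step of rank $k$ of the Harder--Narasimhan filtration. Let $\lambda_A$ consist of the first $k$ entries of each $\lambda_\tau$, and $\lambda_B$ of the remaining ones. Let $A'$ and $B'$ be the semistable bundles of ranks $k$ and $n-k$ and of degrees $ks-g(k)$ and $(n-k)s+g(k)$, so that
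\[\slp(A')<s<\slp(B').\]
The inequalities \eqref{triangle} are exactly the conditions of Theorem \ref{nonempty} for modifications $A'\dashrightarrow A$ of type $\lambda_A$ and $B'\dashrightarrow B$ of type $\lambda_B$. We fix such modifications. By Lemma \ref{farey}(3) we have $\HN_{E_1\oplus E_2}\leq\HN_{A'\oplus B'}$, so Theorem \ref{extensions} provides an exact sequence
\begin{equation}\label{seq}
0\to A'\to E_1\oplus E_2\to B'\to0.
\end{equation}

Put $M=B^\vee\otimes A$ and $M'=(B')^\vee\otimes A'$. At $x_\tau$ we have $\widehat A\supseteq\xi^{-\lambda_{\tau,k}}\widehat A'$ and $\widehat B\subseteq\xi^{-\lambda_{\tau,k}}\widehat B'$. Hence $M'\subseteq M$, with quotient supported at the legs. All slopes of $M$ are positive, so $H^1(X,M)=0$, and the boundary map $H^0(X,M/M')\to H^1(X,M')$ is surjective. We can therefore choose elements $\psi_\tau\in\widehat M$ at the legs such that regluing $A'\oplus B'$ along the $1+\psi_\tau$ yields the extension \eqref{seq}.

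Each $1+\psi_\tau$ preserves the lattice $\widehat E'=\widehat A\oplus\widehat B$. So the resulting modification $\alpha:E_1\oplus E_2\dashrightarrow E'$ has the same type as $A'\oplus B'\dashrightarrow A\oplus B$, namely $\lambda$. Away from the legs, it identifies \eqref{seq} with $0\to A\to E'\to B\to 0$.

The composite $E_1\to B'$ in \eqref{seq} is non-zero, since otherwise $E_1\subseteq A'$, whereas $A'$ is semistable of slope less than $s_1$. The composite $A'\to E_2$ is also non-zero, since otherwise $E_2$ would be a quotient of $B'$, which is semistable of slope greater than $s_2$. The restriction of $\beta$ to $M\subseteq(E')^\vee\otimes E'$ is given generically by composing with these two maps, so it is non-zero. There is no non-zero map from $M$ to $L$. Therefore $\beta$ has a pole.

\medskip
In both cases, let $x$ be a leg at which $\beta$ has a pole. As a $\BdR(C)$-module, $\End(\widehat E')$ is generated by the identity and by elements of square zero. Indeed, $n$ is invertible, and in terms of elementary matrices the elements $e_{ij}$ and $e_{ii}+e_{ij}-e_{ji}-e_{jj}$, for $i\neq j$, have square zero and span the matrices of trace zero. Since $\beta$ kills the identity, some $N\in\End(\widehat E')$ with $N^2=0$ has $N_{21}\notin\widehat L$. Multiplying $N$ by a non-negative power of $\xi$, we arrange that the pole of $N_{21}$ is simple.
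\end{proof}

\section{Specialization to a linear family}

We keep the setting of Section \ref{boundary}, and we let $\cF^{\mathrm{univ}}$ be the universal modification over $\Gr$. Its determinant is the constant line bundle $(\det E')(-\sum_{\tau,i}\lambda_{\tau,i}x_\tau)$, which has degree $d$. Fix an isomorphism $\delta$ from $\det E_0$ to this line bundle. Let $\alpha$, $x$ and $N$ be as in Proposition \ref{transversal}, and let $z\in\Gr(C)$ be the point defined by $\alpha$. It does not lie in $U$.

\begin{pro}\label{key}
For every open neighborhood $\Omega$ of $z$ and every $m\geq1$, there are an affinoid perfectoid space $Z$ and a map $Z\to\Omega\cap U$ along which the pullback of $T_m(\cF^{\mathrm{univ}}|_U,\delta)$ is connected.
\end{pro}
\begin{proof}
Apply \S\ref{disc} to the leg $x$ and to $\phi=N_{21}$, and let $Z\subseteq\DD^\circ$ be given by Proposition \ref{compact}. We work over the affinoid perfectoid space $S=Z\times\und{O_F}$. The first projection gives an element $u\in\BdR(S^\sharp)$ at $x$. The second gives a global function $c\in H^0(X_S,\cO)$. We construct two families of bundles over $S$.

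Let $\cF$ be obtained by regluing $E_1\oplus E_2$ at $x$ along $1+cuN$. This operator has inverse $1-cuN$, and both preserve the lattice $\widehat E'$. So $\alpha$ makes $\cF$ a modification of $E'$ of type $\lambda$. We obtain a map
\[\rho:Z\times\und{O_F}\to\Gr\]
with $\rho^*\cF^{\mathrm{univ}}=\cF$, which sends $Z\times\{0\}$ to $z$.

For the second family, put
\[N_c=\begin{pmatrix}cN_{11}&c^2N_{12}\\ N_{21}&cN_{22}\end{pmatrix}.\]
For $c\in F^\times$, let $\gamma_c$ be the automorphism of $E_1\oplus E_2$ that is $c$ on $E_1$ and the identity on $E_2$. Then $N_c=\gamma_c(cN)\gamma_c^{-1}$. It follows that $N_c^2=0$ and $\det(1+uN_c)=1$ hold as polynomial identities in $c$ and $u$. Let $\cE$ be the bundle on $X_S$ obtained by regluing $E_1\oplus E_2$ at $x$ along $1+uN_c$. Its determinant is constant, equal to $\det E_1\otimes\det E_2$.

For $c\in O_F$, denote by $\cE_c$ and $\cF_c$ the restrictions to $Z\times\{c\}=Z$. They have the following two properties.
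\begin{enumerate}[a)]
\item If $c\neq0$, then $\cE_c\cong\cF_c$. Indeed, the global automorphism $\gamma_c$ carries the lattice $(1+cuN)(\widehat E_1\oplus\widehat E_2)$ to the lattice $(1+uN_c)(\widehat E_1\oplus\widehat E_2)$.
\item We have $\cE_0=\partial^*\cU|_Z$, because $N_0=\phi$.
\end{enumerate}

By b), the open semistable locus of $\cE$ contains $Z\times\{0\}$. By Lemma \ref{special}(1), there is $k$ such that $Z\times\und{\pi^kO_F}$ lies both in this locus and in $\rho^{-1}(\Omega)$. As $n$ and $d$ are coprime, the geometric fibers of $\cE$ over $Z\times\und{\pi^kO_F}$ are isomorphic to $E_0$. After fixing an isomorphism $\det E_0\cong\det E_1\otimes\det E_2$, Definition \ref{Tm} gives a finite \'etale cover of $Z\times\und{\pi^kO_F}$ whose restriction to $Z\times\{c\}$ is $T_m(\cE_c)$.

Now apply Lemma \ref{special}(2) to this cover. For $c\neq0$ close enough to $0$, we get
\[T_m(\cF_c)\cong T_m(\cE_c)\cong T_m(\cE_0)=T_m(\partial^*\cU|_Z).\]
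The last space is connected by the choice of $Z$. The restriction of $\rho$ to $Z\times\{c\}$ is the required map.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Choose $d$ so that $\End(E_0)\cong D$. The curve of $F$ is the base change to $F$ of the curve of $\Qp$, and the points $x_\tau$ are those lying over the point given by $C$. The sheaf of endomorphisms of $E_0$ is $D\otimes_F\cO$. Twisting by $E_0$ therefore identifies $G$-bundles on the curve of $\Qp$ with vector bundles of rank $n$ on the curve of $F$, and it sends the trivial $G$-bundle to $E_0$.

Let $E'$ correspond to $\cE_b$, and let $\lambda$ be obtained from the components of $\mu$ by changing signs and reversing the order. Then $\Gr_{\leq\mu}=\Gr$, $\Gr^b=U$ and $\Sht_G=\Isom(E_0,\cF^{\mathrm{univ}}|_U)$. The map $G\to\Gab$ is the reduced norm, so $\Sht_G^0=T(\cF^{\mathrm{univ}}|_U,\delta)$ for a suitable $\delta$.

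The space $U$ is non-empty because $b\in B(G,\mu)$, and some $\lambda_\tau$ is non-constant because $\mu$ is non-central. Every open subgroup of $\SL_1(D)$ contains some $H_m$, so Proposition \ref{key} gives the theorem.
\end{proof}

\section{Connected components of moduli spaces of $p$-adic shtukas}

\subsection{Fibers of the determinant}
Call a homomorphism $G_1\to G_2$ an \emph{ad-isomorphism} if it maps center to center and induces an isomorphism of adjoint groups. If it carries $\mu_1$ to $\mu_2$, then it induces a bijection $B(G_1,\mu_1)\to B(G_2,\mu_2)$ \cite[\S6.5]{Kot97}, and this bijection preserves HN-irreducibility. It also identifies the two Schubert varieties, since they are proper and have the same geometric points.

This identification matches the period domains of corresponding elements $b_1$ and $b_2$. Indeed, for $b\in B(G,\mu)$ every bundle $\cE$ parametrized by $\Gr_{\leq\mu}$ has trivial Kottwitz invariant. So $\cE$ is geometrically trivial if and only if it is semistable, and semistability depends only on the adjoint bundle.

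\begin{lem}\label{adjoint}
For groups with simply connected derived group, the isomorphism class of the v-sheaf $\Sht_G^0$ depends only on the adjoint datum.
\end{lem}
\begin{proof}
Let $(G_1,b_1,\mu_1)$ and $(G_2,b_2,\mu_2)$ lift the same adjoint datum, and let $G_3$ be the identity component of $G_1\times_{\Gad}G_2$. Both projections from $G_3$ are ad-isomorphisms, and they induce isomorphisms of derived groups. Choose representatives of $\mu_1$ and $\mu_2$ with the same image in $\Gad$. They define a cocharacter $\mu_3$ of $G_3$. The element of $B(G_3,\mu_3)$ that lifts the adjoint class maps to the classes of $b_1$ and $b_2$.

For $i=1,2$, we obtain a map from $\Sht_{G_3}^0$ to a fiber of the determinant of $\Sht_{G_i}$. It is a map of $\Gsc(\Qp)$-torsors over the same period domain, hence an isomorphism.
\end{proof}

\begin{thm}\label{connected}
If $\Gder$ is simply connected and $(b,\mu)$ is HN-irreducible, then $\Sht_G^0$ is connected.
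\end{thm}
\begin{proof}
Write $\Gad$ as a product of $\Qp$-simple groups. For each factor, choose a central extension $G_i$ by a torus, with simply connected derived group, and lift the datum to $G_i$. The lifted data are HN-irreducible. By Lemma \ref{adjoint} we have $\Sht_G^0\cong\prod_i\Sht_{G_i}^0$. By Lemma \ref{basechange}, it suffices to treat each $G_i$ separately, over any convenient $C$.

If the factor is isotropic, Theorem \ref{GLXthm} shows that $\pi_0(\Sht_{G_i})\to|\Sht_{G_i^{\mathrm{ab}}}|$ is a map of $G_i^{\mathrm{ab}}(\Qp)$-torsors. It is thus a bijection, and $\Sht_{G_i}^0$ is connected.

If the factor is anisotropic, it is the adjoint group of $\Res_{F/\Qp}D^\times$ for some $F$ and some central division $F$-algebra $D$ of degree at least $2$ \cite[Theorem 6.5]{PR}. We take $G_i=\Res_{F/\Qp}D^\times$. Its cocharacter is non-central, since for central $\mu$ the inequality $\nu_b\leq\mu^\diamond$ is an equality.

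Fix $m$. By Theorem \ref{GLthm}, every component of $\Sht^0_{G_i}/H_m$ surjects onto $\Gr^b$, and therefore meets the image of any non-empty pullback of this cover. By Theorem \ref{local}, one such pullback is connected. So $\Sht^0_{G_i}/H_m$ is connected for all $m$, and Lemma \ref{profinite} finishes the proof.
\end{proof}

\subsection{The conjecture and its converse}

\begin{proof}[Proof of Theorem \ref{main}]
$(1)\Rightarrow(2)$. Choose a central extension $\widetilde G\to G$ by a torus, with simply connected derived group, and lift the datum to $\widetilde G$. The map $\Sht^0_{\widetilde G}\to\Sht_G$ exhibits the torsor $\Sht_G$ as the pushout of $\Sht^0_{\widetilde G}$ along $\Gsc(\Qp)\to G(\Qp)$. It therefore defines a continuous equivariant surjection $|\Sht_G|\to G^\circ$, whose fibers are the translates of the image of $|\Sht^0_{\widetilde G}|$. These fibers are connected by Theorem \ref{connected}. Since $G^\circ$ is totally disconnected, they are the connected components of $\Sht_G$.

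\smallskip
$(2)\Rightarrow(1)$. Suppose that some simple coroot has coefficient zero in $\mu^\diamond-\nu_b$. The same then holds for all coroots in its Galois orbit. Let $\chi$ be a positive multiple of the sum of the corresponding fundamental weights, chosen to lie in the root lattice. It is a non-zero Galois-invariant dominant weight, and
\[h:=\langle\chi,\mu\rangle=\langle\chi,\mu^\diamond\rangle=\langle\chi,\nu_b\rangle\]
is an integer. The irreducible representation of highest weight $\chi$ is defined over a finite extension of $\Qp$. Restricting scalars, we get a $\Qp$-representation $V\neq0$ of $G$ that is geometrically a sum of copies of it.

We work on the curve of $\Qp$, with $x$ the point given by $C$. The smallest slope of the vector bundle $V(\cE_b)$ is $-h$. Let $Q$ be its Harder--Narasimhan quotient of that slope. Then $Q(hx)$ is semistable of slope $0$, so $Q(hx)=V'\otimes\cO$ for a non-zero $\Qp$-vector space $V'$.

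For $\mu'\leq\mu$ dominant, all weights of $\mu'$ on $V$ are at most $h$. Hence an $S$-point of $\Sht_G$ gives maps of bundles over $S$
\[V\otimes\cO\to V(\cE_b)(hx)\to Q(hx)=V'\otimes\cO,\]
and their composite is surjective away from $x$. This composite is a continuous function from $|S|$ to $\Hom(V,V')$. We obtain a continuous $G(\Qp)$-equivariant map
\[|\Sht_G|\to\Hom(V,V')\setminus\{0\},\]
which is constant on connected components because the target is totally disconnected.

If (2) held, then $\Gsc(\Qp)$ would fix a non-zero element of $\Hom(V,V')$. But $\Gsc(\Qp)$ is Zariski dense in $\Gsc$, and $V^\vee$ has no $\Gsc$-invariants since $\chi\neq0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(1) The map $\Sht_G/K\to\Sht_{\Gab}/\det(K)$ is surjective with discrete target. Each of its fibers is the image of a fiber of $\det$, and is thus connected by Theorem \ref{connected}.

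(2) Passing to $\widetilde G$ changes neither the Schubert variety nor its Newton strata, so we may assume that $\Gder$ is simply connected. Let $G_b$ be the $\sigma$-centralizer of $b$. The stratum is the image of $\Sht_G$ under the Hodge--Tate period map, which is $G_b(\Qp)$-invariant. By Theorem \ref{connected}, it suffices to show that $G_b(\Qp)$ permutes the fibers of $\det$ transitively, that is, that $G_b(\Qp)\to\Gab(\Qp)$ is surjective.

The kernel $J$ of $G_b\to\Gab$ is an inner form of a Levi subgroup of the quasi-split inner form of $\Gsc$. So $\pi_1(J)$ has a basis permuted by the Galois group, given by the simple coroots outside this Levi subgroup. Its Galois coinvariants are torsion-free. By \cite[Theorem 1.2]{Kot86} we get $H^1(\Qp,J)=1$, and surjectivity follows.
\end{proof}

\end{document}
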